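\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Zn}[1]{\mathbb Z_{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Approaching the orthoplex bound in every dimension]{Approaching the orthoplex bound and constructing weighted complex projective 2-designs in every dimension with Stark units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coherence of more than $K^2$ unit vectors in $\mathbb C^K$ is at least $1/\sqrt K$. Tight frames that achieve this orthoplex bound are known when $K$ or $K-1$ is a prime power. We remove the restriction on the dimension at the cost of a small additive error. For every $K\ge2$, we construct a unit-norm tight frame of $K^2+1$ vectors with coherence at most $1/\sqrt K+2/K^2$, and one of $K^2+K$ vectors with coherence less than $1/\sqrt{K-1}$. We also obtain tight frames of all intermediate sizes when $K\ge7$. The frame of $K^2+K$ vectors contains an orthonormal basis and is an exact weighted complex projective 2-design. In place of difference sets, the construction uses Galois conjugates of values of the double sine function. It relies on the reciprocity law for Stark units recently established by Radchenko and Wheeler.
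\end{abstract}

\maketitle

\section{Introduction}

The best understood packings of lines in $\mathbb C^K$ are the equiangular ones that meet Welch's bound \cite{Welch,SH}. They minimize the coherence, the largest magnitude of an inner product between unit vectors spanning different lines, and they have at most $K^2$ members. For more lines, the orthoplex bound \cite{Rankin,CHS} says that the coherence is at least $1/\sqrt K$. Equality is possible only for $N$ lines with $K^2<N\le K^2+K$ \cite{Lev}. If $K$ is a prime power, it is attained by maximal sets of mutually unbiased bases \cite{WF} and by their subsets. Bodmann and Haas \cite{BH} found two more families of tight frames that attain it, with $N=K^2+1$ when $K-1$ is a prime power and with $N=K^2+K-1$ when $K$ is a prime power. To our knowledge, no example is known in any other dimension. The dimensions that are covered have density zero, and the first one missing is $K=15$.

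The frames of Bodmann and Haas consist of an orthonormal basis and a group orbit, and suitable weights make them complex projective 2-designs, which are optimal measurements for linear quantum state tomography \cite{Scott,RS}. Jasper and Mixon \cite{JM} used Sidon sets to obtain designs of the same form in every dimension, with $K^2+O(K^{1.525})$ points. More recently, Radchenko and Wheeler \cite{RW1,RW2}, completing a program of Appleby, Flammia and Kopp \cite{AFK,AFK2}, proved Zauner's conjecture that $K^2$ equiangular lines exist in every dimension. This settles the smallest size of a 2-design, but it does not reach the orthoplex regime. The best general estimates there that we can extract from their work are the following. Projecting $(K+1)^2$ equiangular vectors in $\mathbb C^{K+1}$ along one of them gives coherence at most $1/(\sqrt{K+2}-1)$, an excess of order $K^{-1}$ over the orthoplex bound. The five-term relation of \cite[Theorem 2]{RW1} for a cyclic group leads to Gabor frames with an excess of about $K^{-3/2}$.

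Here we reduce the excess to order $K^{-2}$. For every $K\ge2$, we construct a unit-norm tight frame $\mathcal F$ of $K^2+1$ vectors whose coherence satisfies
\[
 \frac1{\sqrt K}\le\mu(\mathcal F)\le\frac1{\sqrt K}+\frac2{K^2}
\]
(Corollary~\ref{cor:main}). At the other end of the range, we obtain in every dimension a tight frame of $K^2+K$ vectors with coherence $(\delta-1)^{-1/2}$, where $\delta=(K+\sqrt{K^2+4})/2$ (Theorem~\ref{thm:full}). It consists of an orthonormal basis and a group orbit, and it is an exact weighted 2-design (Theorem~\ref{thm:design}). For $K\ge7$ and each $N=K^2+m$ in between, we obtain a tight frame with an excess of at most $8K^{-2}\sqrt{m\log K}$ (Theorem~\ref{thm:scaled}). These results do not give equality in the orthoplex bound. Equality throughout the range is false, as the case $K=6$, $N=42$ shows. Whether it holds for $N=K^2+1$ in every dimension remains open.

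Our main tool is a substitute for Alltop's cubic phase sequences \cite{Alltop} that exists for every length. Its translates and modulates have coherence strictly \emph{below} $1/\sqrt K$, and they are almost unbiased with respect to the canonical basis. After a slight rescaling, basis vectors can therefore be adjoined at very little cost. To find the sequence, we prove an identity for real values of the double sine function and apply a Galois automorphism, following the strategy of \cite{AFK}. For odd $K$, such values and their finite Fourier transforms occur in the construction of Haagerup--Izumi categories by Huang \cite{Huang} and by Gannon, Schopieray and Yadav \cite{GSY}. We claim no novelty for the identity in that case, and we prove it for all $K$ by a residue argument of the kind used there and in \cite{RW1}. The one deep input is Theorem~\ref{thm:RW}, which rests on the recent preprints \cite{RW1,RW2} and is also the arithmetic input for Zauner's conjecture.

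Section~\ref{sec:prelim} reviews the orthoplex bound and defines the sequences we need. Section~\ref{sec:frames} proves that they exist and derives the tight frames from them. The weighted 2-designs are treated in Section~\ref{sec:designs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K\ge2$. We index the canonical basis $\{e_g\}$ of $\mathbb C^K$ by $g\in\Zn K$ and put $\omega=e^{2\pi i/K}$. A family $\mathcal F=\{f_j\}_{j=1}^N$ of unit vectors is a \emph{unit-norm tight frame} if its frame operator $\sum_j f_j\otimes f_j^*$ equals $\frac NK I$. Its \emph{coherence} is $\mu(\mathcal F)=\max_{j\ne l}|\langle f_j,f_l\rangle|$. The \emph{Grassmannian constant} $\mu_{N,K}$ is the least coherence of $N$ unit vectors in $\mathbb C^K$.

\begin{thm}[\cite{Rankin,CHS}]\label{thm:orthoplex}
If $N>K^2$, then $\mu_{N,K}\ge1/\sqrt K$.
\end{thm}

\begin{defn}[\cite{BH}]
A family of $N>K^2$ unit vectors in $\mathbb C^K$ with coherence $1/\sqrt K$ is an \emph{orthoplectic Grassmannian frame}, or \emph{OGF}.
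\end{defn}

The following known fact explains the range of $N$ that we consider. The bound is a case of Levenshtein's \cite{Lev}, and the splitting in the proof is as in \cite{Kuperberg}.

\begin{prop}\label{prop:range}
An OGF in $\mathbb C^K$ has at most $K^2+K$ vectors. If it has exactly this many, then it is a union of $K+1$ mutually unbiased bases.
\end{prop}

\begin{proof}
The traceless Hermitian matrices $T_j=f_j\otimes f_j^*-I/K$ have the Gram matrix $G_{j,l}=|\langle f_j,f_l\rangle|^2-1/K$. It is positive semidefinite, has rank at most $K^2-1$, and has no positive off-diagonal entry. Split $G$ into irreducible diagonal blocks. By the Perron--Frobenius theorem, the kernel of each block is zero or is spanned by a positive vector. Hence at least $N-K^2+1$ blocks are singular. In a singular block, a positive combination of the $f_j\otimes f_j^*$ equals $I$. Such a block has at least $K$ vectors, and it has exactly $K$ only if they are orthonormal. Thus $N\ge K(N-K^2+1)$, that is, $N\le K^2+K$. In the case of equality there are $K+1$ blocks, each an orthonormal basis, and vectors in different blocks are unbiased.
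\end{proof}

Since $\mathbb C^6$ does not contain seven mutually unbiased bases \cite{OpenAI}, it follows that $\mu_{42,6}>1/\sqrt6$. An estimate that covers every $K$ and the entire range of $N$ must therefore have an error term.

For the rest of the paper, let
\[
 \delta=\frac{K+\sqrt{K^2+4}}2,\qquad \eps=\frac1\delta,\qquad r=\delta-1 .
\]
Then $K<\delta<K+1/K$, and $\delta$ is a quadratic irrational with conjugate $-\eps$. From $\delta-\eps=K$ we get
\begin{equation}\label{eq:const}
 r=K-1+\eps,\qquad 1-\eps=\frac r\delta,\qquad 1+\eps=\frac Kr,\qquad r-1+\eps=\frac{r^2}\delta,\qquad 1-\eps^2=K\eps .
\end{equation}

\begin{defn}\label{def:notched}
A function $\beta:\Zn K\to\mathbb C$ is a \emph{notched Alltop sequence} if $|\beta(0)|^2=\eps$, $|\beta(g)|=1$ for $g\ne0$, and
\[
 \Big|\sum_{g\in\Zn K}\beta(g)\overline{\beta(g-j)}\,\omega^{kg}\Big|=\frac r{\sqrt\delta}\qquad\text{for all }j,k\in\Zn K\text{ with }j\ne0 .
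\]
\end{defn}

\begin{ex}
For $K=2$ we may take $\beta=(\sqrt\eps,e^{\pi i/4})$. For $K=3$ we may take $\beta=(\sqrt\eps,e^{i\phi},e^{-i\phi})$ with $2\cos3\phi=-\sqrt\eps$. Indeed, the sequence $\beta(g)\overline{\beta(g-1)}$ then has squared norm $1+2\eps=r^2/\delta$, and its autocorrelation $\eps+2\sqrt\eps\cos3\phi$ at the nonzero shifts vanishes.
\end{ex}

All our frames are derived from the translates and modulates of such a sequence.

\begin{prop}\label{prop:gabor}
Let $\beta$ be a notched Alltop sequence, and for $j,k\in\Zn K$ let
\[
 v_{j,k}=\sum_{g\in\Zn K}\omega^{kg}\beta(g-j)\,e_g .
\]
Then
\[
 |\langle v_{j,k},v_{j',k'}\rangle|=
 \begin{cases}
 r,& j=j',\ k=k',\\
 r/\delta,& j=j',\ k\ne k',\\
 r/\sqrt\delta,& j\ne j' .
 \end{cases}
\]
Moreover, for each $j$, the matrix $\sum_k v_{j,k}\otimes v_{j,k}^*$ is diagonal with entries $K|\beta(g-j)|^2$.
\end{prop}

\begin{proof}
For $j=j'$, the inner product has the magnitude of $\sum_g|\beta(g)|^2\omega^{(k-k')g}$. This sum is $K-1+\eps=r$ if $k=k'$ and $\eps-1=-r/\delta$ otherwise. For $j\ne j'$, a shift of $g$ reduces the claim to Definition~\ref{def:notched}. The last assertion follows from the orthogonality of characters.
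\end{proof}

\section{Families of tight frames approaching the orthoplex bound}\label{sec:frames}

Before turning to the frames, we show that notched Alltop sequences exist for every $K$. We begin with the classical properties of the double sine function; see \cite{Shintani,KK,Ruijsenaars}.

For $\re\tau>0$ and $0<\re z<1+\re\tau$, the \emph{double sine function} is given by
\[
 \log S_\tau(z)=-\int_0^\infty\Big(\frac{\sinh((1+\tau-2z)t)}{2\sinh(t)\sinh(\tau t)}-\frac{1+\tau-2z}{2\tau t}\Big)\frac{dt}t .
\]
It extends meromorphically in $z$, and $S_{1/\tau}(z)=S_\tau(\tau z)$ for $\tau>0$. We abbreviate $S=S_\delta$. This function is positive on $(0,1+\delta)$. Its zeros are the points $-n-n'\delta$ and its poles are the points $1+\delta+n+n'\delta$, with integers $n,n'\ge0$. It satisfies
\begin{gather}
 S(z)=2\sin(\pi z/\delta)\,S(z+1)=2\sin(\pi z)\,S(z+\delta),\label{eq:shift}\\
 S(z)\,S(1+\delta-z)=1,\qquad S(1)=\sqrt\delta,\label{eq:reflect}
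\end{gather}
and, uniformly for $\re z$ in a bounded set,
\begin{equation}\label{eq:growth}
 |S(z)|\sim\exp\Big(\frac\pi\delta\Big(\frac{1+\delta}2-\re z\Big)|\im z|\Big)\qquad\text{as }|\im z|\to\infty .
\end{equation}
We also use the analogue of Ramanujan's beta integral \cite{FKV,PT}. If $\alpha>0$ and $\lambda$ are real with $\alpha+|\lambda|<(1+\delta)/2$, then along any upward vertical line with $|\re z|<\alpha$,
\begin{equation}\label{eq:beta}
 \int\frac{e^{2\pi i\lambda z/\delta}\,dz}{S(\alpha+z)S(\alpha-z)}
 =\frac{i\sqrt\delta}{S(2\alpha)\,S(\frac{1+\delta}2-\alpha+\lambda)\,S(\frac{1+\delta}2-\alpha-\lambda)} .
\end{equation}
Finally, for real $x,y$ and $\im\tau>0$, let
\[
 \varpi(x,y;\tau)=\prod_{n=0}^\infty\big(1-e^{2\pi i(x+(y+n)\tau)}\big).
\]
Shintani's product formula states that, for $\re\tau>0$ and $\im\tau>0$,
\begin{equation}\label{eq:product}
 \frac{\varpi(x,y;\tau)}{\varpi(y,1-x;-1/\tau)}=e^{-\frac{\pi i}2B_\tau(x+y\tau)}S_\tau(x+y\tau),
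\end{equation}
where $B_\tau(z)=\big(z^2-(1+\tau)z+(1+3\tau+\tau^2)/6\big)/\tau$.

The arithmetic input is the next theorem. We regard $\Qbar$ as a subfield of $\mathbb C$.

\begin{thm}[\cite{RW1,RW2}, with {\cite[Theorem 2.20]{AFK}}]\label{thm:RW}
Let $\gamma\in SL_2(\mathbb Z)$ have trace greater than $2$ and be congruent to the identity modulo $K$, and let $\rho\in\mathbb R$ be a fixed point of $\gamma$. If $x,y\in\frac1K\mathbb Z$ are not both integers, then
\[
 W=\lim_{\tau\to\rho}\frac{\varpi(x,y;\gamma\tau)}{\varpi(x,y;\tau)}
\]
is an algebraic number, and $|\sigma(W)|=1$ for every automorphism $\sigma$ of $\Qbar$ with $\sigma(\rho)\ne\rho$.
\end{thm}

The number $W$ is a real multiplication value of the Shintani--Faddeev cocycle \cite{Kopp}, and its algebraicity is \cite[Theorem 1]{RW1}. In \cite{AFK}, the statement about conjugates is deduced from Stark's conjecture for real quadratic fields. The required facts, that the Stark invariants are units with the predicted Galois action, are proved in \cite{RW2}.

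For integers $0\le a,b\le K-1$, not both zero, define
\[
 X(a,b)=S\Big(1+\frac{a\delta-b}K\Big)\,S\Big(1+\frac{b\delta-a}K\Big).
\]
Both arguments lie in $(0,1+\delta)$, so $X(a,b)>0$.

\begin{cor}\label{cor:unit}
The number $X(a,b)$ is algebraic. If $\sigma$ is an automorphism of $\Qbar$ with $\sigma(\delta)=-\eps$, then $|\sigma(X(a,b))|=1$.
\end{cor}

\begin{proof}
Let $x=1-b/K$ and $y=a/K$. By \eqref{eq:reflect}, $X(a,b)=S(x+y\delta)/S(y+x\delta)$. We apply Theorem~\ref{thm:RW} with
\[
 \gamma=\begin{pmatrix}K^2+1&K\\K&1\end{pmatrix},\qquad\rho=\delta .
\]
Put $\tau'=\tau/(K\tau+1)$. Then $\gamma\tau=\tau'+K$ and $-1/\tau'=-1/\tau-K$, and $\tau'\to1/\delta$ as $\tau\to\delta$. Because $Kx$ and $Ky$ are integers,
\[
 \varpi(x,y;\gamma\tau)=\varpi(x,y;\tau'),\qquad\varpi(y,1-x;-1/\tau')=\varpi(y,1-x;-1/\tau).
\]
Divide formula \eqref{eq:product} at $\tau'$ by the same formula at $\tau$, and let $\tau\to\delta$. The values of $B$ become real in the limit, so
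\[
 |W|=\frac{S_{1/\delta}(x+y/\delta)}{S(x+y\delta)}=\frac1{X(a,b)} .
\]
Thus $X(a,b)^{-2}=W\overline W$. Both $\sigma$ and the map $z\mapsto\sigma(\overline z)$ are automorphisms that move $\delta$. Hence $|\sigma(W)|=|\sigma(\overline W)|=1$.
\end{proof}

Next, we sample $S$ along an arithmetic progression. Let
\[
 h=\frac\delta{1+\delta}=\frac{\delta-1}K,\qquad s(g)=S(1+gh)\quad(g\in\mathbb Z).
\]
This step has the two properties $h+h/\delta=1$ and $1+Kh=\delta$. By the first, $\sin(\pi gh/\delta)=(-1)^{g+1}\sin(\pi gh)$. If $K\nmid g$, then $gh\notin\mathbb Z+\mathbb Z\delta$, and \eqref{eq:shift} and \eqref{eq:reflect} give
\begin{equation}\label{eq:s}
 s(g+K)=(-1)^{g+1}s(g),\qquad s(g)s(K-g)=1,\qquad s(g)s(-g)=(-1)^{g+1}.
\end{equation}
Furthermore, $s(0)=\sqrt\delta$, and $s(g)^2=X(g,g)$ for $1\le g\le K-1$.

\begin{lemma}\label{lem:sum}
Let $a,b\ge0$ be integers such that $j=a+b$ satisfies $1\le j\le K-1$. Then
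\[
 \sum_{g=0}^{K-1}(-1)^g\,s(g)\,s(j-g)\,e^{\pi i(a-b)g/K}=\kappa\,\frac{1+\delta}{\sqrt\delta}\,\frac{s(j)}{X(a,b)},
\]
where $\kappa=e^{-\pi i(a-b)(K-j)/(2K)}$.
\end{lemma}

\begin{proof}
Let $l=K-j$, $\alpha=lh/2$ and $\lambda=(a-b)(1+\delta)/(2K)$. The numbers
\[
 \frac{1+\delta}2-\alpha\pm\lambda=1+\frac{jh}2\pm\lambda
\]
are the two arguments of $S$ in the definition of $X(a,b)$. In particular, they are positive. Note also that $2\pi\lambda/\delta=\pi(a-b)/(Kh)$. Consider
\[
 F(w)=\frac{S(1+w)\,S(1+jh-w)\,e^{2\pi i\lambda w/\delta}}{\sin(\pi w/h)}
\]
on the strip $-h/2\le\re w\le Kh-h/2$. The poles of the numerator are real and satisfy $w\ge\delta$ or $w\le jh-\delta<-1$, so they lie outside the strip. By \eqref{eq:growth}, we have in the strip
\[
 |F(w)|=O\Big(\exp\Big(-\frac{2\pi}\delta\Big(1+\frac{jh}2-|\lambda|\Big)|\im w|\Big)\Big)\qquad\text{as }|\im w|\to\infty .
\]
The denominator vanishes at $w=gh$ for $0\le g\le K-1$. If $\Sigma$ denotes the sum in the statement, the residue theorem gives
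\begin{equation}\label{eq:residue}
 2ih\,\Sigma=\int_{\re w=-h/2}\big(F(w+Kh)-F(w)\big)\,dw .
\end{equation}

To simplify the integrand, write $\phi=\pi w$, $\psi=\pi w/\delta$ and $\vartheta=\pi lh$. Then
\[
 \frac{\pi w}h=\phi+\psi,\qquad \sin\frac{\pi(w+lh)}\delta=(-1)^l\sin(\psi-\vartheta),\qquad S(1+jh-w)=\frac1{S(1+w+lh)} .
\]
Under $w\mapsto w+Kh=w+\delta-1$, the exponential in $F$ is multiplied by $(-1)^j$ and the denominator by $(-1)^K$. Together with \eqref{eq:shift} and $j+l=K$, this yields
\[
 \frac{F(w+Kh)}{F(w)}=\frac{\sin\psi\,\sin(\phi+\vartheta)}{\sin\phi\,\sin(\psi-\vartheta)}
 =1+\frac{\sin\vartheta\,\sin(\phi+\psi)}{\sin\phi\,\sin(\psi-\vartheta)} .
\]
The factor $\sin(\phi+\psi)$ cancels the denominator of $F$. By \eqref{eq:shift} and \eqref{eq:reflect},
\[
 \frac{S(1+w)}{\sin\phi}=\frac{-2}{S(-w)},\qquad
 \frac1{S(1+w+lh)\sin(\psi-\vartheta)}=\frac{2(-1)^l}{S(w+lh)} .
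\]
Therefore
\[
 F(w+Kh)-F(w)=\frac{4(-1)^{l+1}\sin\vartheta\;e^{2\pi i\lambda w/\delta}}{S(-w)\,S(w+lh)} .
\]
Substitute $w=z-\alpha$ in \eqref{eq:residue}. The new line of integration has $0\le\re z<\alpha$, and $e^{-2\pi i\lambda\alpha/\delta}=\kappa$. The beta integral \eqref{eq:beta} now gives
\[
 2ih\,\Sigma=\frac{4(-1)^{l+1}\sin\vartheta\cdot\kappa\, i\sqrt\delta}{S(lh)\,X(a,b)} .
\]
Finally, $S(lh)=2(-1)^{l+1}\sin\vartheta\cdot s(l)$ by \eqref{eq:shift}, where $\sin\vartheta\ne0$ because $h$ is irrational. The claim follows from $s(l)=1/s(j)$ and $\sqrt\delta/h=(1+\delta)/\sqrt\delta$.
\end{proof}

Galois conjugation turns this identity into a statement about magnitudes.

\begin{thm}\label{thm:sequence}
A notched Alltop sequence exists for every $K\ge2$.
\end{thm}

\begin{proof}
Fix an automorphism $\sigma$ of $\Qbar$ with $\sigma(\delta)=-\eps$. By Corollary~\ref{cor:unit} and \eqref{eq:s}, the numbers $s(g)$ with $|g|<K$ are algebraic, and $u(g)=\sigma(s(g))$ has magnitude one for $g\ne0$. Also $u(0)^2=-\eps$, so $u(0)$ is purely imaginary. With the last relation in \eqref{eq:s}, we obtain
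\begin{equation}\label{eq:conj}
 u(-g)=(-1)^{g+1}\,\overline{u(g)}\qquad\text{for all }|g|<K .
\end{equation}
Let $\eta=\sigma(e^{\pi i/(2K)})$, a primitive $4K$-th root of unity, and set
\[
 \beta(g)=\eta^{\,g(g+2-K)}\,u(g),\qquad|g|<K .
\]
Replacing $g$ by $g+K$ multiplies the first factor by $\eta^{2K(g+1)}=(-1)^{g+1}$. By \eqref{eq:s}, $\beta(g+K)=\beta(g)$ for $-K<g<0$. Thus $\beta$ is well defined on $\Zn K$, and its entries have the required magnitudes.

Since $\eta^4$ is a primitive $K$-th root of unity, it remains to show that
\[
 A(j,b)=\sum_{g=0}^{K-1}\beta(g)\overline{\beta(g-j)}\,\eta^{-4bg}
\]
has magnitude $r/\sqrt\delta$ for $1\le j\le K-1$ and $0\le b\le K-1$. Suppose first that $b\le j$, and let $a=j-b$. Up to a unimodular factor that does not depend on $g$, the product $\beta(g)\overline{\beta(g-j)}$ equals $\eta^{2jg}u(g)\overline{u(g-j)}$. Using \eqref{eq:conj} and $2j-4b=2(a-b)$, we find
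\[
 |A(j,b)|=\Big|\sum_{g=0}^{K-1}(-1)^g\,u(g)\,u(j-g)\,\eta^{2(a-b)g}\Big| .
\]
The sum on the right is the image under $\sigma$ of the sum in Lemma~\ref{lem:sum}. The conjugates of $\kappa$, $s(j)$ and $X(a,b)$ have magnitude one, so
\[
 |A(j,b)|^2=\Big|\sigma\Big(\frac{(1+\delta)^2}\delta\Big)\Big|=\frac{(1-\eps)^2}\eps=\frac{r^2}\delta .
\]
If $b>j$, then complex conjugation and a shift of $g$ show that $|A(j,b)|=|A(K-j,K-b)|$. As $K-b<K-j$, the first case applies.
\end{proof}

From now on, we fix a notched Alltop sequence $\beta$ and let $v_{j,k}$ be as in Proposition~\ref{prop:gabor}.

\subsection{A Gabor construction: $N=K^2+K$, $K$ arbitrary}
The normalized vectors $v_{j,k}/\sqrt r$ have coherence $1/\sqrt\delta<1/\sqrt K$. Adjoining the entire canonical basis gives our first family.

\begin{thm}\label{thm:full}
For every $K\ge2$, the family $\mathcal F=\{e_g\}_{g\in\Zn K}\cup\{v_{j,k}/\sqrt r\}_{j,k\in\Zn K}$ is a unit-norm tight frame of $K^2+K$ vectors, and
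\[
 \mu(\mathcal F)=\frac1{\sqrt{\delta-1}}<\min\Big\{\frac1{\sqrt{K-1}},\ \frac1{\sqrt K}+\frac1{2K^{3/2}}\Big\}.
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:gabor}, the frame operator is $I+KI$. The squared magnitudes of the inner products between distinct vectors are $0$ within the basis, $\eps$ or $\eps^2$ within the orbit, and $1/r$ or $\eps/r$ between the two parts. The largest is $1/r$. The estimates follow from $r>K-1$ and $1/r=(1+\eps)/K<(1+1/K)/K$.
\end{proof}

\subsection{A construction based on rescaling: $N=K^2+m$, $1\le m<K$}
In the preceding frame, only pairs that involve a basis vector exceed the orthoplex bound. If we adjoin just $m$ basis vectors, we can shrink the corresponding $m$ coordinates of the other vectors. The amount of shrinking that restores tightness also removes almost all of the excess.

\begin{thm}\label{thm:scaled}
Let $K\ge7$ and $1\le m\le K-1$. There is a unit-norm tight frame $\mathcal F$ of $K^2+m$ vectors in $\mathbb C^K$ with
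\[
 \mu(\mathcal F)\le\frac1{\sqrt K}+\frac{\min\{2m,\ 8\sqrt{m\log K}\}}{K^2} .
\]
\end{thm}

\begin{proof}
Let $J\subset\Zn K$ have $m$ elements, and let $P$ be the orthogonal projection onto the span of $\{e_g\}_{g\in J}$. For $0\le t\le\delta/K^2$, put $D=(I-tP)^{1/2}$. Then $\|Dv_{j,k}\|^2$ equals
\[
 r_0=r-tm\quad\text{if }j\notin J,\qquad r_1=r-t(m-1+\eps)\quad\text{if }j\in J .
\]
Since $tm\le\delta(K-1)/K^2<1$, we have $K-2<r_0\le r_1\le r$. Set
\[
 f_{j,k}=\frac{Dv_{j,k}}{\|Dv_{j,k}\|},\qquad\mathcal F=\{e_g\}_{g\in J}\cup\{f_{j,k}\}_{j,k\in\Zn K}.
\]

We first choose $t$ so that $\mathcal F$ is tight. By Proposition~\ref{prop:gabor}, the frame operator is diagonal. Its entries take one value on $J$, and off $J$ they equal
\[
 K\Big(\frac m{r_1}+\frac{r-m}{r_0}\Big)=K\big(1+m\,G(t)\big),\qquad
 G(t)=\frac tr\Big(\frac{m-1+\eps}{r_1}+\frac{r-m}{r_0}\Big).
\]
The trace is $K^2+m$, so $\mathcal F$ is tight if $G(t)=K^{-2}$. The two numerators in $G$ are positive, and their sum is $r^2/\delta$ by \eqref{eq:const}. Hence
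\[
 \frac t\delta\le G(t)\le\frac{tr}{\delta r_0} .
\]
By the intermediate value theorem, some $t\in(0,\delta/K^2]$ satisfies $G(t)=K^{-2}$. We fix such a $t$. For this choice, $\delta/(K^2r)\le t/r_0\le\delta/(K^2(K-2))$. Since $K<\delta<K+1/K$ and $K\ge7$, it follows that
\begin{equation}\label{eq:t}
 \frac1{Kr}<\frac t{r_0}<\frac{10}{7K^2} .
\end{equation}

Next, we estimate the three types of nonzero inner products. For $g\in J$, the lower bound in \eqref{eq:t} and $r>K-1$ give
\[
 |\langle e_g,f_{j,k}\rangle|^2\le\frac{1-t}{r_0}=\frac1r-\frac t{r_0}\cdot\frac{r-m}r
 \le\frac{K-1}{Kr}+\frac m{Kr^2}\le\frac1K+\frac{2m}{K^3}.
\]
Thus $|\langle e_g,f_{j,k}\rangle|\le K^{-1/2}+mK^{-5/2}\le K^{-1/2}+\sqrt m\,K^{-2}$, which is within the asserted bound.

For the other two types, we use $\langle Dv,Dv'\rangle=\langle v,v'\rangle-t\langle Pv,v'\rangle$ and $r=r_0+tm$. Every entry of $v_{j,k}$ has magnitude at most one, so $|\langle Pv_{j,k},v_{j',k'}\rangle|\le m$. If $k\ne k'$, then
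\[
 |\langle f_{j,k},f_{j,k'}\rangle|\le\frac{r/\delta+tm}{r_0}=\eps+\frac t{r_0}\,m(1+\eps)<\frac{17}{7K}<\frac1{\sqrt K}.
\]
If $j\ne j'$, let $\Lambda$ be the maximum of $|\langle Pv_{j,k},v_{j',k'}\rangle|$ over all pairs of this type. Then
\begin{equation}\label{eq:cross}
 |\langle f_{j,k},f_{j',k'}\rangle|\le\frac{r/\sqrt\delta+t\Lambda}{r_0}
 =\frac1{\sqrt\delta}+\frac t{r_0}\Big(\frac m{\sqrt\delta}+\Lambda\Big)
 \le\frac1{\sqrt K}+\frac{10}{7K^2}\Big(\frac m{\sqrt K}+\Lambda\Big).
\end{equation}
As $\Lambda\le m$ and $1+K^{-1/2}<7/5$, this proves the bound with $2m$ for every choice of $J$.

To obtain the second bound, choose $J$ uniformly at random among the sets of size $m$. For $j\ne j'$, the inner product $\langle Pv_{j,k},v_{j',k'}\rangle$ is a sum of $m$ terms of magnitude at most one, sampled without replacement. Its mean has magnitude $mr/(K\sqrt\delta)\le\sqrt m$. By Hoeffding's inequality \cite[Theorems 2 and 4]{Hoeffding}, its real part deviates from the real part of the mean by at least $\sqrt{8m\log K}$ with probability at most $2K^{-4}$, and the same holds for the imaginary part. The sum depends only on $j$, $j'$ and $k-k'$, so there are fewer than $K^3$ sums to control. Since $4/K<1$, some $J$ satisfies $\Lambda\le\sqrt m+4\sqrt{m\log K}$. For this set,
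\[
 \frac m{\sqrt K}+\Lambda\le2\sqrt m+4\sqrt{m\log K}\le\frac{28}5\sqrt{m\log K},
\]
and \eqref{eq:cross} completes the proof.
\end{proof}

The case $m=1$ extends the Singer family of \cite{BH} to all dimensions, up to an error of $2/K^2$.

\begin{cor}\label{cor:main}
For every $K\ge2$, there is a unit-norm tight frame $\mathcal F$ of $K^2+1$ vectors in $\mathbb C^K$ with
\[
 \frac1{\sqrt K}\le\mu_{K^2+1,K}\le\mu(\mathcal F)\le\frac1{\sqrt K}+\frac2{K^2} .
\]
\end{cor}

\begin{proof}
The lower bound is Theorem~\ref{thm:orthoplex}. For $K\ge7$, apply Theorem~\ref{thm:scaled} with $m=1$. For $K=2$, and for $3\le K\le6$, where $K-1$ is a prime power, tight OGFs of $K^2+1$ vectors are given in \cite{BH}.
\end{proof}

If tightness is not required, we may also delete vectors from the frame in Theorem~\ref{thm:full}. Together with Theorem~\ref{thm:scaled}, this locates the Grassmannian constant throughout the range of Proposition~\ref{prop:range}.

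\begin{cor}
If $K\ge7$ and $1\le m\le K$, then
\[
 0\le\mu_{K^2+m,K}-\frac1{\sqrt K}\le\frac1{K^2}\min\Big\{2m,\ 8\sqrt{m\log K},\ \frac{\sqrt K}2\Big\}.
\]
\end{cor}

We do not claim that our frames minimize the coherence. By the proof of Proposition~\ref{prop:range}, an OGF must contain two spanning subsets that are exactly unbiased to each other, and our construction provides this only approximately.

\section{Weighted complex projective $2$-designs}\label{sec:designs}

Although the frame in Theorem~\ref{thm:full} misses the orthoplex bound, it has the design property of the frames in \cite{BH} without any error.

\begin{defn}
Unit vectors $x_1,\dots,x_N\in\mathbb C^K$ with positive weights $w(x_j)$ that sum to one form a \emph{weighted complex projective $2$-design} if
\[
 \sum_{j=1}^Nw(x_j)\,(x_j\otimes x_j^*)^{\otimes2}=\frac2{K(K+1)}\,\Pi_{\mathrm{sym}},
\]
where $\Pi_{\mathrm{sym}}$ is the orthogonal projection onto the symmetric tensors in $\mathbb C^K\otimes\mathbb C^K$.
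\end{defn}

\begin{thm}[\cite{RS}]\label{thm:criterion}
Unit vectors with positive weights that sum to one form a weighted complex projective $2$-design if and only if
\[
 \sum_{j,l=1}^Nw(x_j)w(x_l)|\langle x_j,x_l\rangle|^4=\frac2{K(K+1)} .
\]
\end{thm}

\begin{thm}\label{thm:design}
For every $K\ge2$, the frame $\mathcal F$ of Theorem~\ref{thm:full} with the weights
\[
 w(e_g)=\frac{\delta-1}{\delta K(K+1)},\qquad w(v_{j,k}/\sqrt r)=\frac\delta{K^2(K+1)}
\]
is a weighted complex projective $2$-design.
\end{thm}

\begin{proof}
Let $\widetilde w=K(K+1)w$, so that $\widetilde w=1-\eps$ on the basis and $\widetilde w=\delta/K$ on the orbit. These values sum to $K(1-\eps)+K\delta=K(K+1)$, and hence the weights $w$ sum to one. By Theorem~\ref{thm:criterion}, it is enough to show that
\[
 R(x)=\sum_{y\in\mathcal F}\widetilde w(y)\,|\langle x,y\rangle|^4
\]
equals $2$ for each $x\in\mathcal F$. We use \eqref{eq:const}, which also gives $K-1+\eps^2=K(1-\eps)=Kr/\delta$. For a basis vector,
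\[
 R(e_g)=1-\eps+\frac\delta K\cdot K\,\frac{K-1+\eps^2}{r^2}=1-\eps+\frac Kr=2 .
\]
For a vector $x$ in the orbit, Proposition~\ref{prop:gabor} yields
\[
 R(x)=(1-\eps)\,\frac{K-1+\eps^2}{r^2}+\frac\delta K\Big(1+(K-1)\eps^4+K(K-1)\eps^2\Big).
\]
The first term equals $K\eps^2$. Since $1-\eps^4=K\eps(1+\eps^2)$, the second term equals
\[
 1+\eps^2+\eps^3+(K-1)\eps=2-\eps(1-\eps^2)=2-K\eps^2 .
\]
Thus $R(x)=2$ in this case as well.
\end{proof}

\begin{cor}
For every $K\ge2$, each orthonormal basis of $\mathbb C^K$ extends to a weighted complex projective $2$-design with $K^2+K$ points that is also a unit-norm tight frame with coherence less than $1/\sqrt{K-1}$.
\end{cor}

\begin{proof}
Apply to $\mathcal F$ a unitary that maps the canonical basis to the given one.
\end{proof}

\end{document}
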